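# Conjugacy classes in Coxeter groups by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marquis determined how the minimal length elements of a twisted conjugacy class in an arbitrary Coxeter group split into cyclic shift classes. We give a short, self-contained proof of his theorem. The method is to iterate the linear map $x\mapsto(1-p)x+p\,wx$ on the Tits cone and to count sign changes of roots along $\langle w\rangle$-orbits. Elements of finite and infinite order are treated together, and no earlier theorem on minimal length elements is used.

## 1. Introduction

### The theorem

Let $(W,S)$ be a Coxeter system with $S$ finite, and put $\widetilde W=W\rtimes\operatorname{Aut}(W,S)$. For $u\in W$ and $\tau\in\operatorname{Aut}(W,S)$, put $\ell(u\tau)=\ell(u)$. Let $\operatorname{supp}(u\tau)$ be the smallest $\tau$-invariant set $J\subseteq S$ with $u\in W_J$. A set $K\subseteq S$ is *spherical* if $W_K$ is finite. In that case $\omega_K$ denotes the longest element of $W_K$, and $\operatorname{op}_K$ denotes conjugation by $\omega_K$.

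Fix $w\in\widetilde W$. Let $\mathcal O=\{a^{-1}wa: a\in W\}$, let $\mathcal O^{\min}$ be its set of elements of minimal length, and let $Z$ be the centraliser of $w$ in $W$.

A *cyclic shift* replaces $v$ by $svs$, where $s\in S$ and $\ell(svs)\le\ell(v)$. Write $v\to v'$ if a sequence of cyclic shifts leads from $v$ to $v'$, and put
$$\operatorname{Cyc}(v)=\{v':v\to v'\},\qquad \operatorname{Cyc}_{\min}(v)=\operatorname{Cyc}(v)\cap\mathcal O^{\min}.$$
For spherical $K$, write $v\overset{K}{\leftrightarrow}v'$ if $v$ normalises $W_K$ and $v'=\operatorname{op}_K(v)$. The *structural conjugation graph* $\mathcal K_{\mathcal O}$ has as vertices the sets $\operatorname{Cyc}(v)$ with $v\in\mathcal O^{\min}$. These sets partition $\mathcal O^{\min}$. Two distinct vertices are adjacent if they have representatives with $v\overset{K}{\leftrightarrow}v'$ for some $K$.

Call a wall of the Coxeter complex *periodic* if its $\langle w\rangle$-orbit is finite. The reflections in the periodic walls generate a Coxeter group $W^\eta$. The periodic walls divide the chambers into *regions*, which are the chambers of the Coxeter complex $\Sigma^\eta$ of $W^\eta$. Write $C^\eta$ for the region containing a chamber $C$, and $C_0$ for the fundamental chamber. The Coxeter generators $S^\eta$ of $W^\eta$ are the reflections in the walls bounding $C_0^\eta$.

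An element $z\in\widetilde W$ commuting with $w$ acts on $\Sigma^\eta$ as an element $z_\eta\in W^\eta\delta_z$, for a unique $\delta_z\in\operatorname{Aut}(W^\eta,S^\eta)$. Put
$$\delta=\delta_w,\qquad I_w=\operatorname{supp}(w_\eta)\subseteq S^\eta,\qquad \Xi_w=\{\delta_z:z\in Z\}.$$
The map $z\mapsto\delta_z$ is a homomorphism, so $\Xi_w$ is a group commuting with $\delta$.

The graph $\mathcal K_\delta$ has as vertices the $\delta$-invariant spherical subsets of $S^\eta$. It has an edge $I\overset{L}{\leftrightarrow}J$ whenever $L$ is such a subset, $I\subseteq L$ and $J=\operatorname{op}_L(I)$. Let $\mathcal K^0_\delta(I_w)$ be the component of $I_w$. Identifying the vertices in each $\Xi_w$-orbit and discarding loops gives a graph $\mathcal K^0_\delta(I_w)/\Xi_w$. We write $[J]$ for the class of $J$.

**Theorem** (Marquis [M2]). *Let $w\in\widetilde W$ have finite or infinite order, and suppose that $w_\eta$ has minimal length in its $W^\eta$-conjugacy class. Then there is a graph isomorphism*
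$$\varphi:\mathcal K_{\mathcal O}\longrightarrow\mathcal K^0_\delta(I_w)/\Xi_w$$
*mapping $\operatorname{Cyc}_{\min}(w)$ to $[I_w]$. In particular, $\mathcal K_{\mathcal O}$ is connected.*

*Moreover, let $I_w=J_0\overset{L_1}{\leftrightarrow}J_1\overset{L_2}{\leftrightarrow}\cdots\overset{L_m}{\leftrightarrow}J_m$ be a path in $\mathcal K_\delta$. Put $u_i=\omega_{L_1}\cdots\omega_{L_i}\in W^\eta$ and $w_i'=u_i^{-1}wu_i$. Then:*

1. *$\varphi^{-1}([J_i])=\operatorname{Cyc}_{\min}(w_i')$ for $0\le i\le m$.*
2. *For $1\le i\le m$ there are a spherical $K_i\subseteq S$ and an element $a_i\in W$, of minimal length in $a_iW_{K_i}$, such that $W^\eta_{L_i}=a_iW_{K_i}a_i^{-1}$, the element $w_{i-1}:=a_i^{-1}w'_{i-1}a_i$ lies in $\mathcal O^{\min}$, and*
$$(a_iC_0)^\eta=C_0^\eta.\tag{$\dagger$}$$
3. *For any $a_i,K_i$ as in (2), we have $\varphi^{-1}([J_i])=\operatorname{Cyc}(w_i)$ for $0\le i<m$, and*
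$$w\to w_0\overset{K_1}{\leftrightarrow}\operatorname{op}_{K_1}(w_0)\to w_1\overset{K_2}{\leftrightarrow}\cdots\to w_{m-1}\overset{K_m}{\leftrightarrow}\operatorname{op}_{K_m}(w_{m-1})\leftarrow w_m'.$$

For $w$ of infinite order this is the main theorem of [M2] (Theorem B). There $\eta$ is the direction of an axis of $w$ in the Davis complex, and $W^\eta$ is defined by the walls in the direction $\eta$. We check in §2 that these are exactly the periodic walls.

For $w$ of finite order we have $W^\eta=W$ and $\Xi_w=1$, and $(\dagger)$ forces $a_i=1$ and $K_i=L_i$. So every edge of $\mathcal K_{\mathcal O}$ is realised by a $\delta$-invariant $K$, and we recover [M2, Proposition A].

**A correction.** Condition $(\dagger)$ does not appear in the statement in [M2], although the elements constructed in its proof satisfy it. Adding it strengthens (2). Without it, (3) is false; see §7.

### Previous work

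Geck and Pfeiffer [GP1, GP2] proved for finite $W$ that cyclic shifts lead to minimal length, and that the minimal elements of a cuspidal class form one cyclic shift class. The twisted versions are due to Geck–Kim–Pfeiffer [GKP] and He [H]. Those proofs are case by case and use a computer. He and Nie gave case-free proofs [HN1] and treated affine groups [HN2]. Marquis [M1] proved for every $W$ that cyclic shifts lead to minimal length, using the finite case as input.

The only proof of the Theorem known to me is that of [M2, §§3–7]. It first settles elements of finite order. That step uses the results above, a twisted version of Deodhar's theorem on conjugate parabolic subgroups [D1], and the classification of cuspidal classes by their invariants [H, Theorem 7.5]. It then passes to infinite order by comparing metric and combinatorial displacement sets in two Davis complexes, building on [M1].

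### What is new

The proof below uses none of those inputs. Its main point is that the contributions of the different $\langle w\rangle$-orbits of walls to the length can all be minimised simultaneously, by one linear iteration (Lemma 2 and Proposition 3). This replaces the theory of minimal length elements in finite groups, the CAT(0) arguments, and the comparison of the two complexes. The classification of cuspidal classes is replaced by a short hand argument (Lemma 7). That lemma is the only place where the list of finite Coxeter diagrams is used.

The supplementary theorems of [M2] that evaluate $W^\eta$ and $\Xi_w$ in affine and indefinite type are not reproved here.

Several ideas are borrowed. The complex $\Sigma^\eta$ and the invariant $I(C)$ of §4 are Marquis's. Moving a point towards a dominant eigenspace is the idea of He and Nie's gradient flow [HN1]. The division of roots into periodic, even and odd ones is Krammer's [K]. The principle that smoothing removes sign changes until only the lowest frequency remains goes back to Sturm.

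## 2. Standard facts

Let $V$ be the standard reflection representation of $W$, with invariant form $B$. Diagram automorphisms act on $V$ by permuting the simple roots. We regard a root $\alpha$ as a linear function on $V^*$, with wall $H_\alpha=\ker\alpha$. Let $U\subseteq V^*$ be the interior of the Tits cone. A *residue of type $K$* is a set of chambers $aW_KC_0$. Its *walls* are those separating two of its chambers. We use the following facts freely; see [AB, Chapters 1–3] and [K, §§1–2].

**(S1)** The set $U$ is an open, convex, $\widetilde W$-invariant cone. Every compact subset of $U$ meets only finitely many walls. The chambers are the components of $U$ minus the walls. For $y\in U$, the chambers *at $y$*, meaning those whose closure contains $y$, form a spherical residue whose walls are those through $y$. Every spherical residue arises in this way.

**(S2)** In any Coxeter complex, a minimal gallery crosses once each wall separating its ends, and crosses no other wall. The stabiliser of a residue is generated by the reflections in its walls. A residue containing $C$ consists of the chambers separated from $C$ only by walls of that residue. For spherical $K$, the *opposite* chambers $aC_0$ and $a\omega_KC_0$ are separated exactly by the walls of $aW_KC_0$.

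**(S3)** (Deodhar [D2], Dyer [Dy].) A reflection subgroup of $W$ is a Coxeter group. The regions cut out by its walls are the chambers of its Coxeter complex, with the same walls and half-spaces.

Fix $N\ge1$ such that $\ker(w^N-1)\subseteq V$ is as large as possible. The roots of periodic walls, which we call *periodic roots*, are exactly the roots in this subspace. The group $W^\eta$ commutes with $w^N$, so its walls are exactly the periodic walls, and (S3) applies to them.

The regions whose closure contains a point $y\in U$ form a spherical residue of $\Sigma^\eta$, whose walls are the periodic walls through $y$. Indeed, we may assume $y\in\overline{C_0^\eta}$. Let $L=\{s\in S^\eta:sy=y\}$. If $a\in W^\eta$ and $y\in\overline{aC_0^\eta}$, then the reflections in the walls separating $C_0^\eta$ from $aC_0^\eta$ fix $y$. They generate $W^\eta_{\operatorname{supp}(a)}$, so $a\in W^\eta_L$. The converse is clear.

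**Agreement with [M2].** Let $w$ have infinite order, let $x$ lie on an axis of $w$ in the Davis complex, and let $H$ be a wall of that complex. If $w^nH=H$ with $n\geq1$ and $y\in H$, then the points $w^{nk}y\in H$ converge to $\eta$. So the closed convex set $H$ contains the ray $[y,\eta)$. Conversely, if $H$ contains a ray to $\eta$, then $d(x,w^{-k}H)=d(w^kx,H)$ is bounded for $k\ge0$. Only finitely many walls meet a ball, so $H$ is periodic. The Davis complex will not be used again.

**Conjugates as chambers.** Put $\pi(aC_0)=a^{-1}wa$ for $a\in W$. Then $\pi(C)=\pi(D)$ if and only if $D\in ZC$. The length $\ell(\pi(C))$ is the number of walls separating $C$ from $wC$. Call $C$ *minimal* if $\pi(C)\in\mathcal O^{\min}$. Sequences of cyclic shifts starting at $\pi(C)$ correspond to galleries starting at $C$ along which $\ell\circ\pi$ never increases. We call such galleries *descending*.

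## 3. Averaging

From now on, *orbit* means a $\langle w\rangle$-orbit of walls. For an orbit $o$, let $d_o(C,D)$ be the number of walls in $o$ separating $C$ from $D$, and put $\ell_o(C)=d_o(C,wC)$. Then
$$\ell(\pi(C))=\sum_o\ell_o(C).$$
If $x\in C$ and $H_\alpha\in o$, then $\ell_o(C)$ is the number of $k$ for which $\alpha(w^kx)$ and $\alpha(w^{k+1}x)$ have opposite signs. Here $k$ runs over $\mathbb Z$ if $o$ is infinite, and over $\mathbb Z/|o|\mathbb Z$ otherwise.

For a periodic root $\alpha$, put
$$\bar\alpha(x)=\frac1N\sum_{k=0}^{N-1}\alpha(w^kx).$$
Call $\alpha$, its wall and its orbit *inner* if $\bar\alpha=0$, and *outer* otherwise.

Fix $p,q>0$ with $p+q=1$ such that the linear map
$$T:V^*\to V^*,\qquad Tx=qx+p\,wx$$
is invertible. By convexity, $TU\subseteq U$.

**Lemma 1.** *If $x$ and $Tx$ lie in chambers $C$ and $D$, then there is a gallery from $C$ to $D$ all of whose chambers $E$ satisfy $\ell_o(E)\le\ell_o(C)$ for every orbit $o$.*

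*Proof* (compare [M1, §4]). Since $Tx\in[x,wx]$, no wall separates $D$ from both $C$ and $wC$. So $D$ lies on a minimal gallery from $C$ to $wC$. For any $E$ on this gallery,
$$\ell_o(E)\le d_o(E,wC)+d_o(wC,wE)=d_o(E,wC)+d_o(C,E)=\ell_o(C).\qquad\square$$

**Lemma 2.** *To each orbit $o$ one can attach an integer $\mu_o$ and a set $X_o\subseteq V^*$ with the following properties.*

(a) *If $o$ is infinite, then $X_o=\varnothing$. If $o$ is inner, then $X_o$ is empty or a subspace of codimension $2$. If $o$ is the orbit of an outer wall $H_\alpha$, then $X_o=\ker\bar\alpha$ and $\mu_o=0$.*

(b) *Let $x\in U$. For all sufficiently large $n$, every chamber $C$ at $T^nx$ satisfies $\ell_o(C)=\mu_o$ for every $o$ with $x\notin X_o$.*

*Proof.* For a sequence $f:\mathbb Z\to\mathbb R$, put
$$f_n(k)=\sum_{i=0}^n b_{n,i}\,f(k+i),\qquad b_{n,i}=\binom ni p^iq^{n-i}.$$
Let $H_\alpha\in o$ and take $f(k)=\alpha(w^kx)$. Then $f_n(k)=\alpha(w^kT^nx)$. If $C$ is a chamber at $T^nx$, then $\alpha$ has on $w^kC$ the sign of $f_n(k)$ whenever $f_n(k)\ne0$.

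All but finitely many orbits have no wall meeting $[x,wx]$. For such an orbit, $f$ and all the $f_n$ have a constant strict sign, so $\ell_o(C)=0$ independently of $n$. It therefore suffices to prove (b) for one orbit at a time.

*Infinite orbits.* A small ball around $x$ meets only finitely many walls. The norms of roots are bounded below, because $B(\beta,\beta)=1$ for every root $\beta$. Hence there is $c>0$ with $|f(k)|\ge c$ for all but finitely many $k$.

Only finitely many walls meet $[x,wx]$, so $f$ has a constant sign near $+\infty$ and a constant sign near $-\infty$. These two signs do not depend on $x$, since any segment in $U$ meets only finitely many walls. We may assume that the sign near $+\infty$ is positive. Since $\max_i b_{n,i}\to0$, we have:

> $(*)$ If $h(k)\ge c>0$ for all but finitely many $k$, then $h_n$ is everywhere positive for all large $n$.

If $f$ is positive near $-\infty$ (the *even* case), then $(*)$ proves the claim with $\mu_o=0$.

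Suppose that $f$ is negative near $-\infty$ (the *odd* case). The value $f_n(k)$ involves only $f(k),\dots,f(k+n)$. So $(*)$, applied to each half of $f$, shows for large $n$ that
$$f_n(k)>0\quad(k\ge0),\qquad f_n(k)<0\quad(k\le-n).$$
Now apply $(*)$ to $h(k)=kf(k)$. The identities $b_{n+1,i}=qb_{n,i}+pb_{n,i-1}$ and $i\,b_{n+1,i}=(n+1)p\,b_{n,i-1}$ give, for large $n$,
$$0<h_{n+1}(k)=qk\,f_n(k)+p(k+n+1)\,f_n(k+1).$$
For $-n<k<0$, this shows that $f_n(k)\ge0$ implies $f_n(k+1)>0$. Thus $f_n$ is first negative, then has at most one zero, and then is positive. The claim holds with $\mu_o=1$.

*Finite orbits.* Write $\alpha=\sum_{\lambda^N=1}\alpha_\lambda$, where $\alpha_\lambda:V^*\to\mathbb C$ is $\mathbb R$-linear and $\alpha_\lambda(wy)=\lambda\alpha_\lambda(y)$. Then $\alpha_1=\bar\alpha$, the function $\alpha_{1/\lambda}$ is the complex conjugate of $\alpha_\lambda$, and
$$f_n(k)=\sum_\lambda\lambda^k(q+p\lambda)^n\alpha_\lambda(x).$$
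The modulus $|q+pe^{i\theta}|$ is strictly decreasing in $\theta\in[0,\pi]$. Let $\theta\in[0,\pi]$ be minimal such that $\alpha_\lambda\neq0$ for $\lambda=e^{i\theta}$.

If $\theta=0$, then $o$ is outer. Provided $\bar\alpha(x)\neq0$, the sequence $f_n$ converges uniformly to this nonzero constant, as required.

If $\theta=\pi$, then $\alpha\circ w=-\alpha$, and $\ell_o=1$ on every chamber. Take $\mu_o=1$ and $X_o=\varnothing$.

Let $0<\theta<\pi$. The image of $\alpha_\lambda$ is a nonzero real subspace of $\mathbb C$ stable under multiplication by the non-real number $\lambda$. So $X_o:=\ker\alpha_\lambda$ has codimension $2$. For $x\notin X_o$ there are $c_n>0$ and $\phi_n\in\mathbb R$ such that
$$f_n(k)/c_n-\cos(k\theta+\phi_n)\longrightarrow0\quad\text{uniformly in }k.$$
The function $t\mapsto\cos(t\theta+\phi)$ has $N\theta/\pi$ zeros modulo $N$. They are simple and more than $1$ apart. Hence every nowhere zero $N$-periodic sequence close enough to $(\cos(k\theta+\phi))_k$ changes sign exactly $N\theta/\pi$ times modulo $N$. By compactness, "close enough" can be taken independent of $\phi$. Apply this to the sequence $\alpha(w^ky)/c_n$, with $y\in C$ near $T^nx$. The claim follows with $\mu_o=|o|\theta/\pi$. $\square$

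**Proposition 3.**

(a) *We have $\ell_o(C)\ge\mu_o$ for every chamber $C$ and orbit $o$. The chamber $C$ is minimal if and only if equality holds for all $o$.*

(b) *From every chamber there is a descending gallery to a minimal chamber.*

(c) *Two minimal chambers that are not separated by an outer wall are joined by a gallery of minimal chambers.*

*Proof.* Call $x\in U$ *generic* if it lies in no $X_o$ and no $T^nx$ ($n\ge0$) lies on a wall. This excludes countably many proper subspaces, so generic points are dense.

(a) Take a generic $x\in C$, and let $D$ be the chamber containing $T^nx$, with $n$ large. By Lemmas 1 and 2, $\ell_o(C)\ge\ell_o(D)=\mu_o$ for all $o$. Thus all the bounds hold, and they are attained simultaneously.

(b) Suppose that $C$ is not minimal. Lemma 1 gives a gallery from $C$ to the minimal chamber $D$ just constructed, on which $\ell\circ\pi\le\ell(\pi(C))$. Stop at the first chamber where the inequality is strict. The gallery up to that point is descending. Now use induction on $\ell(\pi(C))$.

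(c) Let $\Omega$ be the set of $y\in U$ such that all chambers at $y$ are minimal. It is open by (S1). Also $T\Omega\subseteq\Omega$. Indeed, if $y\in\Omega$, a chamber at $Ty$ contains $Tx$ for some generic $x$ arbitrarily near $y$, so it is minimal by Lemma 1.

Let $C,D$ be the two given chambers. Choose a generic $x\in C$. Then choose a generic $x'\in D$ outside the countably many proper subspaces $X_o+\mathbb Rx$ with $o$ inner. The segment $[x,x']$ misses $X_o$ for every inner $o$.

If $H_\alpha$ is outer, with orbit $o$, then $\ell_o(C)=\ell_o(D)=0$, and $H_\alpha$ does not separate $C$ from $D$. So all the numbers $\alpha(w^kx)$ and $\alpha(w^kx')$ have the same sign. Hence $[x,x']$ misses $X_o=\ker\bar\alpha$ as well.

By Lemma 2 and (a), the increasing open sets $U\cap T^{-n}\Omega$ cover $[x,x']$. By compactness, $[T^nx,T^nx']\subseteq\Omega$ for some $n$. By (S1), the chambers at the points of this segment form a gallery-connected set, and they are all minimal. Lemma 1 joins $C$ and $D$ to this set by galleries of minimal chambers. $\square$

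## 4. Stable residues

Call a chamber $C$ *$\eta$-minimal* if $\ell_o(C)=\mu_o$ for every finite orbit $o$. This depends only on $C^\eta$, and minimal chambers are $\eta$-minimal. Write $C^\eta=aC_0^\eta$ with $a\in W^\eta$. The $S^\eta$-length of $a^{-1}w_\eta a$ is $\sum_{o\text{ finite}}\ell_o(C)$. By Proposition 3(a), $C$ is therefore $\eta$-minimal exactly when $a^{-1}w_\eta a$ has minimal length in its class. In particular, *the hypothesis of the Theorem says that $C_0$ is $\eta$-minimal.*

Put $I(C)=\operatorname{supp}(a^{-1}w_\eta a)$, so that $I(C_0)=I_w$. Writing $a^{-1}w_\eta a=v\delta$, we see that $w$ maps $aW^\eta_LC_0^\eta$ to $avW^\eta_{\delta(L)}C_0^\eta$. Hence
$$aW^\eta_LC_0^\eta\text{ is $w$-stable}\iff\delta(L)=L\supseteq I(C).\tag{4.1}$$
So $R(C):=aW^\eta_{I(C)}C_0^\eta$ is the smallest $w$-stable residue containing $C^\eta$. It follows that
$$R(zC)=zR(C),\qquad I(zC)=\delta_z(I(C))\qquad(z\in Z).\tag{4.2}$$

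For $y\in U$, put $\bar y=\frac1N\sum_{k=0}^{N-1}w^ky\in U$. Let $\rho(y)$ be the spherical residue of $\Sigma^\eta$ formed by the regions whose closure contains $\bar y$. For every periodic root $\alpha$ we have $\alpha(w\bar y)=\alpha(\bar y)=\bar\alpha(y)$. Therefore:

- $\rho(y)$ is $w$-stable;
- its walls are the periodic walls $H_\alpha$ with $\bar\alpha(y)=0$;
- it lies on the positive side of each periodic root $\alpha$ with $\bar\alpha(y)>0$.

**Lemma 4.** *Let $C$ be $\eta$-minimal and $x\in C$. For every outer root $\alpha$, the number $\bar\alpha(x)$ has the same strict sign as $\alpha(x)$. Moreover $R(C)=\rho(x)$. The walls of this residue are the inner walls, and it contains no smaller $w$-stable residue.*

*Proof.* The first claim holds because $\ell_o(C)=0$ for outer $o$. It implies that $\rho(x)$ contains $C^\eta$ and that its walls are the inner walls.

If $\alpha$ is inner, then $\sum_{k=0}^{N-1}\alpha(w^ky)=0$ for all $y$. So $H_\alpha$ separates each region from one of its $\langle w\rangle$-translates, and is a wall of every $w$-stable residue. Thus $\rho(x)$ contains no smaller $w$-stable residue, and equals $R(C)$. $\square$

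In particular, for $\eta$-minimal $C$ and $D$,
$$R(C)=R(D)\iff\text{no outer wall separates $C$ from $D$}.\tag{4.3}$$

The next lemma is a geometric form of the standard decomposition of conjugations between parabolic subgroups (compare [D1]).

**Lemma 5.** *Let $C,D$ be $\eta$-minimal, with $x\in C$ and $x'\in D$. Only finitely many points of $[x,x']$, say $m$, are zeros of some $\bar\alpha$ with $\alpha$ outer. There is a path*
$$I(C)=J_0\overset{L_1}{\leftrightarrow}\cdots\overset{L_m}{\leftrightarrow}J_m=I(D)$$
*in $\mathcal K_\delta$, possibly with repeated vertices. It can be chosen so that, if $C^\eta=aC_0^\eta$ with $a\in W^\eta$, then $a\,\omega_{L_1}\cdots\omega_{L_m}C_0^\eta\in R(D)$.*

*Proof.* Let $\alpha$ be outer. By Lemma 4, $\bar\alpha$ has a zero on $[x,x']$ only if $H_\alpha$ separates $C$ from $D$. In that case it has exactly one zero, where it changes sign. This proves finiteness.

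Let $y_1,\dots,y_m$ be the zeros in order. On the complementary intervals, $\rho$ takes constant values $R_0=R(C),R_1,\dots,R_m=R(D)$. The walls of each $R_i$ are the inner walls. Let $J_i$ be the type of $R_i$, and let $L_i$ be the type of $\rho(y_i)$. These types are spherical, and they are $\delta$-invariant by (4.1).

The residue $\rho(y_i)$ contains $R_{i-1}$ and $R_i$. Its outer walls are exactly the outer walls separating them. By (S2), the opposition map $bC_0^\eta\mapsto b\,\omega_{L_i}C_0^\eta$ of $\rho(y_i)$ therefore exchanges $R_{i-1}$ and $R_i$. This gives $J_i=\operatorname{op}_{L_i}(J_{i-1})$ and the last assertion. $\square$

**Lemma 6.** *Let $u\in W^\eta$ be such that $C=uC_0$ is $\eta$-minimal. Let $L\subseteq S^\eta$ be spherical and $\delta$-invariant, with $I(C)\subseteq L$.*

(a) *There are $a\in W$ and a spherical $K\subseteq S$ such that $aW_Ka^{-1}=W^\eta_L$, $(aC_0)^\eta=C_0^\eta$, and $D=uaC_0$ is minimal.*

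(b) *For any such $a$ and $K$, the element $a$ has minimal length in $aW_K$. The chamber $E=ua\,\omega_KC_0$ is minimal, and*
$$\pi(D)\overset{K}{\leftrightarrow}\pi(E),\qquad E^\eta=u\,\omega_LC_0^\eta,\qquad I(E)=\operatorname{op}_L(I(C)).$$

*Proof.* The residue $R=uW^\eta_LC_0^\eta$ is $w$-stable by (4.1). So $w$ normalises the finite group $Q=uW^\eta_Lu^{-1}$ and preserves its fixed space $F\subseteq V^*$.

(a) Take $x\in C$ and put $y=\sum_{g\in Q}gx\in F\cap U$. The point $T^ny\in F$ is a positive combination of points $w^kgx$, all of which lie in regions of $R$. Together with Lemma 2, this shows that for large $n$ the point $y'=T^ny$ has two properties:

- it lies strictly on the same side as $R$ of every periodic wall that is not a wall of $R$;
- every chamber at $y'$ satisfies $\ell_o=\mu_o$ for all infinite orbits $o$.

By (S1), both properties survive a small perturbation of $y'$. Perturbing inside $F$, we may assume that every wall through $y'$ contains $F$. The root of such a wall is a linear combination of roots of $Q$, so it is periodic. Hence the walls through $y'$ are exactly the walls of $R$.

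The chambers at $y'$ thus form a residue with stabiliser $Q$, and their regions lie in $R$. Let $K$ be the type of this residue. Since $Q$ is transitive on $R$, one of these chambers, say $D=uaC_0$, has $D^\eta=C^\eta$. Then $(aC_0)^\eta=C_0^\eta$ and $aW_Ka^{-1}=W^\eta_L$. Finally, $\ell_o(D)=\mu_o$ for both finite and infinite $o$, so $D$ is minimal.

(b) The residue $uaW_KC_0$ has stabiliser $Q$, so it has the same set $\mathcal H$ of walls as $R$. No wall in $\mathcal H$ separates $uC_0$ from $uaC_0$, so $a$ has minimal length in $aW_K$. Since $w$ normalises $Q$, we have $\pi(D)\overset{K}{\leftrightarrow}\pi(E)$.

The walls separating $D$ from $E$ are those of $\mathcal H$. Hence $E^\eta=u\,\omega_LC_0^\eta$. As $\omega_L$ commutes with $\delta$, this gives $I(E)=\operatorname{op}_L(I(C))$.

Since $w\mathcal H=\mathcal H$, the walls separating $wD$ from $wE$ are also those of $\mathcal H$. So a wall separates $E$ from $wE$ exactly when it separates $D$ from $wD$. Therefore $E$ is minimal. $\square$

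## 5. Closed paths

The next lemma is a form of the statement that cuspidal classes never fuse (compare [GP2, Theorem 3.2.11] and [M2, §4]). Its proof uses only the following facts about a connected spherical Coxeter diagram $M$, all read off from the list of diagrams.

- The group $\operatorname{Aut}(M)$ is trivial, of order $2$, or the symmetric group on three letters. So each nontrivial element generates its own centraliser.
- $M$ has at most one branch vertex.
- If $M$ has rank at least $3$ and an edge with label at least $4$, then $\operatorname{op}_M=1$.
- In type $E$, the group $\operatorname{Aut}(M)$ is generated by $\operatorname{op}_M$.

For spherical $J\subseteq S^\eta$, let $V_J$ be the standard reflection representation of $W^\eta_J$. On it, the diagram automorphism $\operatorname{op}_J$ acts as $-\omega_J$.

**Lemma 7.** *Let $J=J_0\overset{L_1}{\leftrightarrow}\cdots\overset{L_m}{\leftrightarrow}J_m=J$ be a closed path in $\mathcal K_\delta$. Let $\sigma$ be the diagram automorphism $\operatorname{op}_{L_m}\circ\cdots\circ\operatorname{op}_{L_1}$ of $J$. If $g=v\delta\in W^\eta_J\delta$ fixes no nonzero vector of $V_J$, then $h=\sigma(v)\delta$ is conjugate to $g$ under $W^\eta_J$.*

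*Proof.* We work with linear maps on $V_J$. Since $\sigma$ commutes with $\delta$, we have $h=\sigma g\sigma^{-1}$.

Let $Y$ be a component of $J$, let $r\geq1$ be minimal with $\delta^r(Y)=Y$, and put $\epsilon=\delta^r|_Y$. The restrictions $g_Y=g^r|_{V_Y}$ and $h_Y=h^r|_{V_Y}$ lie in $W^\eta_Y\epsilon$. Neither fixes a nonzero vector. For example, if $g_Y\xi=\xi\neq0$, then $g$ fixes $\sum_{k=0}^{r-1}g^k\xi\ne0$.

It suffices to find, for each $Y$, an element $c\in W^\eta_Y$ with $h_Y=cg_Yc^{-1}$. Indeed, for $0\le k<r$, the restriction of $h^kcg^{-k}$ to $V_{\delta^k(Y)}$ lies in $W^\eta_{\delta^k(Y)}$. The product of these $r$ elements conjugates $g$ to $h$ on $\bigoplus_kV_{\delta^k(Y)}$. We do this once for each $\delta$-orbit of components.

Put $Y_0=Y$ and $Y_i=\operatorname{op}_{L_i}(Y_{i-1})$. Let $M_i$ be the component of $L_i$ containing $Y_{i-1}$, so that $Y_i=\operatorname{op}_{M_i}(Y_{i-1})$. Note that $h_Y=\sigma g_Y\sigma^{-1}$ whenever $\sigma(Y)=Y$.

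*Case 1: $\epsilon\ne1$.* Suppose inductively that $Y_{i-1}=Y$. Then $\delta^r$ restricts to a nontrivial automorphism of $M_i$. The automorphism $\operatorname{op}_{M_i}$ commutes with it, so is a power of it. Hence $Y_i=Y$ for all $i$, and $\sigma|_Y=\epsilon^j$ for some $j$. Since $\epsilon^j\in W^\eta_Y\,g_Y^j$, the required $c$ exists.

In the remaining cases, $\epsilon=1$.

*Case 2: $Y$ has type $A_n$.* Having no nonzero fixed vector, $g_Y$ and $h_Y$ are both $(n+1)$-cycles. So they are conjugate.

*Case 3: $Y$ has an edge with label at least $4$.* At each step, either $M_i=Y$ or $\operatorname{op}_{M_i}=1$. So $\sigma(Y)=Y$, and $\sigma$ acts on $V_Y$ as a power of $-\omega_Y$. Take for $c$ the same power of $\omega_Y$.

*Case 4: $Y$ has a branch vertex.* Inductively, this vertex is the unique branch vertex of each $M_i$, and is fixed by $\operatorname{op}_{M_i}$. So the component $\sigma(Y)$ of $J$ meets $Y$, and hence equals $Y$. In type $E$ we conclude as in Case 3.

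In type $D_n$, the group $\operatorname{Aut}(Y)$ is generated by exchanges of two end vertices adjacent to the branch vertex. It suffices to show that such an exchange preserves the class of every element $f\in W(D_n)$ without nonzero fixed vectors. In suitable coordinates, the exchange is a signed permutation in $W(B_n)\setminus W(D_n)$. Every cycle of the signed permutation $f$ has an odd number of minus signs, since otherwise $f$ would fix a nonzero vector. Any one of these cycles is thus an element of $W(B_n)\setminus W(D_n)$ commuting with $f$. So the $W(B_n)$-class of $f$ equals its $W(D_n)$-class. $\square$

**Corollary 8.** *If $C,D$ are $\eta$-minimal and $I(C)=I(D)$, then $zR(C)=R(D)$ for some $z\in Z$.*

*Proof.* Put $J=I(C)$, write $C^\eta=aC_0^\eta$ with $a\in W^\eta$, and let $g=a^{-1}w_\eta a=v\delta$. A nonzero $g$-fixed vector in $V_J$ would determine a proper $w$-stable subresidue of $R(C)$. By Lemma 4 there is none.

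Lemma 5 gives a closed path at $J$ such that $b=a\,\omega_{L_1}\cdots\omega_{L_m}$ satisfies $bC_0^\eta\in R(D)$. We have $b^{-1}w_\eta b=\sigma(v)\delta$. By Lemma 7 there is $c\in W^\eta_J$ with $(bc)^{-1}w_\eta(bc)=g$. Then $z=bca^{-1}\in W^\eta$ commutes with $w_\eta$ and maps $R(C)$ to $R(D)$. The commutator $wzw^{-1}z^{-1}$ lies in $W^\eta$ and acts trivially on $\Sigma^\eta$. So it is trivial, and $z\in Z$. $\square$

## 6. Proof of the Theorem

Recall that $C_0$ is $\eta$-minimal. By Lemma 5, $I(C)$ is a vertex of $\mathcal K^0_\delta(I_w)$ for every $\eta$-minimal chamber $C$.

**Step 1. Along a descending gallery that starts at an $\eta$-minimal chamber, every chamber $C$ is $\eta$-minimal and $[I(C)]$ is constant.**

Let $C$ be $\eta$-minimal, and let $D$ be adjacent to $C$ across a wall $H$, with $\ell(\pi(D))\le\ell(\pi(C))$. Only $H$ separates $C$ from $D$, and only $wH$ separates $wC$ from $wD$. So $\ell_o(D)=\ell_o(C)$ for every orbit except possibly that of $H$. Hence $\ell_o(D)\le\ell_o(C)$ for all $o$, and $D$ is $\eta$-minimal by Proposition 3(a).

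If $H$ is not outer, then $R(D)=R(C)$ by (4.3). If $H$ is outer, it separates neither $C$ from $wC$ nor $D$ from $wD$. So it separates $wC$ from $wD$, and therefore $wH=H$. The reflection in $H$ then lies in $Z$ and maps $C$ to $D$. In both cases $[I(D)]=[I(C)]$, using (4.2) in the second.

By Step 1 and (4.2), we may define $\varphi$ on vertices by
$$\varphi(\operatorname{Cyc}(\pi(C)))=[I(C)]\qquad(C\text{ minimal}).$$

**Step 2. The map $\varphi$ is injective.**

Let $C,D$ be minimal with $[I(C)]=[I(D)]$. Replacing $C$ by a $Z$-translate does not change $\pi(C)$. So by (4.2) we may assume that $I(C)=I(D)$, and then by Corollary 8 that $R(C)=R(D)$. Now (4.3) and Proposition 3(c) give $\pi(C)\to\pi(D)$.

It follows that
$$\operatorname{Cyc}_{\min}(\pi(C))=\varphi^{-1}([I(C)])\qquad\text{for every $\eta$-minimal }C.\tag{6.1}$$
Indeed, the left side is a union of vertices of $\mathcal K_{\mathcal O}$. It is nonempty by Proposition 3(b), and each of these vertices maps to $[I(C)]$ by Step 1. In particular, $\varphi(\operatorname{Cyc}_{\min}(w))=[I_w]$.

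**Step 3. The map $\varphi$ sends edges to edges.**

An edge of $\mathcal K_{\mathcal O}$ is represented by minimal chambers $C=aC_0$ and $D=a\,\omega_KC_0$ such that $w$ normalises $aW_Ka^{-1}$. Choose $y\in U$ such that the chambers at $y$ form the residue $aW_KC_0$. Then $w$ permutes the walls through $y$. Choose $x\in C$ near $y$. The point $x'=2y-x$ is separated from $x$ exactly by the walls through $y$, so $x'\in D$.

Suppose that $\alpha$ is outer and $\bar\alpha$ has a zero on $[x,x']$. Then $H_\alpha$ separates $C$ from $D$, so it passes through $y$. So do all its $\langle w\rangle$-translates, and hence that zero is $y$. Lemma 5 thus applies with $m\le1$. So $[I(C)]$ and $[I(D)]$ are equal or adjacent, and they are distinct by Step 2.

**Step 4. Paths lift, and (1)–(3) hold.**

Take a path as in the Theorem and put $C_i=u_iC_0$, so that $\pi(C_i)=w_i'$. We show by induction that $C_i$ is $\eta$-minimal and $I(C_i)=J_i$. This holds for $i=0$.

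Assume it for $i-1$, and apply Lemma 6 with $u=u_{i-1}$ and $L=L_i$. This gives $a_i,K_i$ as in (2). For any $a_i,K_i$ as in (2), Lemma 6(b) shows that the chambers
$$D_i=u_{i-1}a_iC_0,\qquad E_i=u_{i-1}a_i\,\omega_{K_i}C_0$$
are minimal and satisfy
$$D_i^\eta=C_{i-1}^\eta,\qquad E_i^\eta=C_i^\eta,\qquad I(E_i)=J_i,$$
$$\pi(D_i)=w_{i-1}\overset{K_i}{\leftrightarrow}\operatorname{op}_{K_i}(w_{i-1})=\pi(E_i).$$
Since $E_i^\eta=C_i^\eta$, this completes the induction and proves (2).

Applying (6.1) to $C_i$ gives (1). Applying it to $D_i$ and $E_i$ gives
$$\operatorname{Cyc}(w_{i-1})=\varphi^{-1}([J_{i-1}]),\qquad\operatorname{Cyc}(\operatorname{op}_{K_i}(w_{i-1}))=\varphi^{-1}([J_i]).$$
Together with (1), this proves (3).

Every vertex and every edge of $\mathcal K^0_\delta(I_w)$ lies on a path starting at $I_w$. So $\varphi$ is surjective, and every edge of the quotient graph is the image of an edge of $\mathcal K_{\mathcal O}$. With Steps 2 and 3, this shows that $\varphi$ is a graph isomorphism. $\blacksquare$

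## 7. Why $(\dagger)$ is needed

Let $W=\langle s_1,s_2,s_3\rangle\times\langle s,t\rangle$, where the first factor has type $A_3$ and the second is infinite dihedral. Take $w=s_1st$. Then $W^\eta$ is the first factor and $w_\eta=s_1$. Consider the path $\{s_1\}\overset{L_1}{\leftrightarrow}\{s_2\}$ with $L_1=\{s_1,s_2\}$.

Let $K_1=\{s_2,s_3\}$ and $a_1=s_3s_2s_1$. Then $a_1$ has minimal length in $a_1W_{K_1}$, and
$$a_1s_2a_1^{-1}=s_1,\qquad a_1s_3a_1^{-1}=s_2,\qquad w_0=a_1^{-1}wa_1=s_2st\in\mathcal O^{\min}.$$
Thus every condition in (2) other than $(\dagger)$ holds. However, $\operatorname{Cyc}(w)=\{s_1st,\,s_1ts\}$ does not contain $w_0$, so the conclusion of (3) fails.
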